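# Shifts on LF-spaces: the bilateral case, ergodicity and frequent hypercyclicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend and sharpen the theorem of Bonet, Kalmes and Peris on backward shifts on non-metrizable sequence spaces. We characterize sequential hypercyclicity of unilateral and bilateral shifts on LF-spaces, and hypercyclicity on DFS-spaces. For bilateral shifts the two notions differ: the space of slowly increasing sequences carries an invertible hypercyclic weighted shift that is not sequentially hypercyclic and whose inverse is not hypercyclic. On Montel LB-spaces every topologically ergodic shift is mixing, which solves the second open problem of Bonet, Kalmes and Peris. Finally, frequent hypercyclicity and chaos are equivalent for shifts on every Köthe coechelon space of order $1\le p<\infty$.

## 1. Introduction

### Setting

Let $\Lambda$ be $\mathbb N=\{1,2,\dots\}$ (the *unilateral* case) or $\mathbb Z$ (the *bilateral* case). We assume throughout that:

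- $E=\operatorname{ind}_m E_m$ is a Hausdorff LF-space over $\mathbb K=\mathbb R$ or $\mathbb C$;
- $(e_j)_{j\in\Lambda}$, in some fixed enumeration, is a Schauder basis of every step $E_m$;
- $B$ is a continuous operator on $E$ with $Be_j=e_{j-1}$, where $e_j:=0$ for $j\notin\Lambda$.

Weighted shifts with non-zero weights are included, by rescaling the basis.

$E$ is an *LB-space* if the steps are Banach spaces. It is a *DFS-space* if, in addition, each step embeds compactly into a later one. The main examples of LB-spaces are the Köthe coechelon spaces
$$k_p(V)=\operatorname{ind}_m\ell_p(v^{(m)})\quad(1\le p<\infty),\qquad k_0(V)=\operatorname{ind}_m c_0(v^{(m)}).$$
Here $V=(v^{(m)})_m$ is a decreasing sequence of strictly positive weights on $\Lambda$, and $\|z\|_m$ is the $\ell_p$-norm, respectively the supremum norm, of $(z_jv_j^{(m)})_j$.

$B$ is *(sequentially) hypercyclic* if some orbit is (sequentially) dense. For non-empty open sets $G,G'$ put $\mathcal R(G,G')=\{n\in\mathbb N:B^nG\cap G'\neq\emptyset\}$. Then $B$ is *transitive*, *topologically ergodic* or *mixing* if all these sets are non-empty, syndetic or cofinite, respectively. It is *chaotic* if it is transitive and has dense periodic points. It is *frequently hypercyclic* if some orbit visits every non-empty open set with positive lower density. A vector is *reiteratively recurrent* if its orbit visits each of its neighbourhoods with positive upper Banach density.

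Intervals of indices are intervals of integers. A subset of $\mathbb Z$ is *thick* if it contains arbitrarily long intervals. We call $D\subset\mathbb Z$ **null** if $e_d\to0$ in $E$ as $|d|\to\infty$, $d\in D$. We call it **step-null** if this convergence holds in some $E_m$.

### Previously known results

On Fréchet sequence spaces, hypercyclic unilateral and bilateral shifts were characterized by Salas [12] and Grosse-Erdmann [9].

Bonet, Kalmes and Peris [5] treated unilateral shifts on LF-spaces. They characterized transitivity and mixing, and also chaos on $k_p(V)$. They proved that hypercyclicity and sequential hypercyclicity are both equivalent to the existence of a thick step-null subset of $\mathbb N$, and that both follow from mixing. Their main theorem [5, Theorem 3.2] expresses transitivity, hypercyclicity and mixing on $k_p(V)$ by conditions on $V$ that do not depend on $p$. For topological ergodicity they gave a sufficient condition. They posed two problems:

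1. Characterize topological ergodicity of $B$.
2. Is there a nuclear $k_p(V)$ on which $B$ is topologically ergodic but not sequentially hypercyclic?

Choe and Ju [8] recently solved Problem 1: a unilateral shift is topologically ergodic if and only if every thick subset of $\mathbb N$ has an infinite step-null subset. They also showed that chaotic unilateral shifts are frequently hypercyclic when the basis is unconditional.

The converse of the last implication holds on $\ell_p$ by Bayart and Ruzsa [1]; see [2] for the reiterative version. It fails on some Köthe echelon spaces, such as $H(\mathbb C)$, by Charpentier, Grosse-Erdmann and Menet [7].

To my knowledge, Problem 2, this converse on $k_p(V)$, and the hypercyclicity of bilateral shifts on LF-spaces have not been settled. A bilateral extension was announced, without statements, in a remark in [5].

### New results

Except for Theorem C, all statements cover both $\Lambda=\mathbb N$ and $\Lambda=\mathbb Z$.

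**Theorem A.** *The following are equivalent.*

1. *$B$ is sequentially hypercyclic.*
2. *There is a thick set $T\subset\mathbb N$ such that $T\cup(-T)$ is null.*
3. *There is a thick set $T\subset\mathbb N$ such that $T\cup(-T)$ is step-null.*

*Moreover, $B$ is mixing if and only if $\mathbb Z$ is null. Hence mixing implies sequential hypercyclicity.*

For $\Lambda=\mathbb N$ this recovers [5, Propositions 2.7 and 2.8]. Plain hypercyclicity is governed by a different condition, which involves difference sets.

> **(H)** There are infinite sets $N_s\subset\mathbb N$ $(s\in\mathbb N)$ such that $J=\bigcup_s(N_s+[-s,s])$ is a step-null subset of $\mathbb N$, and $J-N_s$ is step-null for every $s$.

The step in which $J-N_s$ is null may depend on $s$.

**Theorem B.** *Condition (H) implies that $B$ is hypercyclic. If $E$ is a DFS-space, then $B$ is hypercyclic if and only if (H) holds.*

**Theorem C.** *Let $\Lambda=\mathbb Z$.*

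*(a) On the nuclear space $s'(\mathbb Z)\cong\mathscr S'(\mathbb R)$ there is an invertible weighted shift that is hypercyclic but not sequentially hypercyclic, and whose inverse is not hypercyclic.*

*(b) There is $V$ such that $B$ is an automorphism of every $k_p(V)$, is hypercyclic on $k_0(V)$, and is not hypercyclic on $k_p(V)$ for any $1\le p<\infty$.*

By (a), the direct bilateral analogue of [5, Theorem 3.2(b)] is false. Similar phenomena are known for weak topologies of Banach spaces [6], whereas $\mathscr S'(\mathbb R)$ is complete and barrelled.

We do not characterize bilateral hypercyclicity outside DFS-spaces. By (b), no condition on the numbers $\|e_j\|_m$ alone can do so on all LB-spaces. In particular, the DFS hypothesis in Theorem B cannot be dropped.

The remaining results are new already for unilateral shifts.

**Theorem D.** *If $E$ is a Montel LB-space, the following are equivalent.*

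1. *$B$ is topologically ergodic.*
2. *$\sup_j\|e_j\|_m<\infty$ for some $m$.*
3. *$B$ is mixing.*

**Theorem E.** *If $E=k_p(V)$ with $1\le p<\infty$, the following are equivalent.*

1. *$v^{(m)}\in\ell_p$ for some $m$.*
2. *$B$ is chaotic.*
3. *$B$ is frequently hypercyclic.*
4. *$B$ has a non-zero reiteratively recurrent vector.*

For $\Lambda=\mathbb N$, the implications (1)⇔(2)⇒(3) are in [5, 8]. The new implication is (4)⇒(1).

**Corollary F.** *On a nuclear space $k_p(V)$, topological ergodicity, mixing, chaos and frequent hypercyclicity of $B$ are each equivalent to the boundedness of some $v^{(m)}$. They imply sequential hypercyclicity. Thus the answer to Problem 2 is no.*

## 2. Preliminaries

We use the Banach–Steinhaus theorem on barrelled spaces, such as $E$, and Grothendieck's factorization theorem; see [10]. Let $|\cdot|_m\le1$ be an F-norm defining the topology of $E_m$. Fix a map $l:\mathbb N\to\mathbb N$ with $l(k)\le k$ that takes every value infinitely often.

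The coefficient functionals $z\mapsto z_j$ are well defined and continuous on $E$, and $(B^nz)_j=z_{j+n}$ for $j\in\Lambda$. Put $P_jz=z_je_j$ for $j\in\Lambda$, and $P_j=0$ otherwise.

A *finite vector* is an element of $\operatorname{span}\{e_j\}$. Finite vectors with rational (or Gaussian rational) coefficients are dense in every step and in $E$. For a finite vector $y$ and $n\in\mathbb Z$, put $\tau_ny=\sum_{j\in\Lambda} y_je_{j+n}$. Then $B^r\tau_ny=\tau_{n-r}y$.

We need three elementary facts.

**(P1)** If $z\in E_m$, then $P_jz\to0$ in $E_m$ as $|j|\to\infty$. Hence $(P_j)$ is equicontinuous on every $E_m$ and on $E$. It also follows that, for each $x\in E$, the set
$$J(x)=\{j\in\mathbb N:|x_j|>1\}$$
is step-null.

**(P2)** Given $m$ and $g$, there is $m'$ such that $B^r:E_m\to E_{m'}$ is continuous for $0\le r\le g$. This follows from the factorization theorem.

**(P3)** Let $x$ be hypercyclic and $s\in\mathbb N$. Then $R_s(x)=\{n:n+[-s,s]\subset J(x)\}$ is infinite, and
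$$\liminf_{R_s(x)\ni n\to\infty}q(B^nx)<\infty$$
for every continuous seminorm $q$. In particular, $J(x)$ is thick.

To see (P3), note that for large $M$ the open set
$$\{z:\ |z_j|>1\text{ for }1\le j\le2s+1,\quad q(B^{s+1}z)<M\}$$
is non-empty. It therefore contains $B^nx$ for infinitely many $n$, and each such $n$ satisfies $n+s+1\in R_s(x)$.

**Lemma 1.** *For every continuous seminorm $q$ there is a non-empty open set $G$ such that $q(e_{1+n})\le1$ and $q(e_{1-n})\le 1$ for all $n\in\mathcal R(G,G)$.*

*Proof.* Choose a continuous seminorm $q'$ with $q\circ P_j\le q'$ for all $j$. Let $G=\{z:|z_1|>1,\ q'(z-2e_1)<1\}$. If $z,B^nz\in G$, then $|z_1|>1$ and $|z_{1+n}|>1$. The claim follows from
$$P_{1+n}(z-2e_1)=z_{1+n}e_{1+n},\qquad P_{1-n}(B^nz-2e_1)=z_1e_{1-n}.\qquad\square$$

If $E$ is an LB-space, we scale the norms so that the closed unit balls $U_m$ of $E_m$ increase. This already holds in $k_p(V)$. Let $C_m$ be the closure of $U_m$ in $E$.

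The functions $z\mapsto\|P_jz\|_m$ are continuous on $E$ and uniformly bounded on $U_m$. Hence
$$\sup_{z\in C_m}\sup_j\|P_jz\|_m<\infty.\tag{1}$$
In $k_p(V)$ with $1\le p<\infty$, Fatou's lemma gives $C_m=U_m$.

The next lemma records two standard properties of LB-spaces.

**Lemma 2.** *Let $E$ be an LB-space.*

*(a) If a sequence $(z^n)$ satisfies $\liminf_nq(z^n)<\infty$ for every continuous seminorm $q$, then there is $m$ such that $z^n\in mC_m$ for infinitely many $n$.*

*(b) For every continuous seminorm $q$ there are a continuous seminorm $q'$ and constants $c_r$ such that $q\circ B^r\le c_rq'$ for all $r\ge0$.*

*Proof.* (a) Otherwise there are $m(n)\to\infty$ with $z^n\notin m(n)C_{m(n)}$ for all large $n$. By Hahn–Banach there are $f_n\in E'$ with $|f_n|\le1$ on $C_{m(n)}$ and $|f_n(z^n)|>m(n)$. The sequence $(f_n)$ is pointwise bounded, so $q=\sup_n|f_n|$ is a continuous seminorm. But $q(z^n)\to\infty$, a contradiction.

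(b) Put $c_r=1+\sup_{U_{r+1}}q\circ B^r$ and $q'=\sup_rc_r^{-1}q\circ B^r$. Then $q'$ is bounded on every $U_m$, so it is a continuous seminorm. $\square$

## 3. Proofs of Theorems A and B

We first pass from convergence in $E$ to convergence in a step. The idea of Lemma 3 is contained in the proof of [5, Proposition 2.4].

**Lemma 3.** *If $|d_k|\to\infty$ and $e_{d_k}\to0$ in $E$, then a subsequence of $(e_{d_k})$ tends to $0$ in some step.*

*Proof.* Suppose not. Then we may assume that all $d_k$ lie in $\Lambda$. Since $E_m$ is metrizable, it has a continuous seminorm $p_m$ with $p_m(e_{d_k})\ge1$ for all large $k$. For $z\in E_m$ and large $k$ we get $|z_{d_k}|\le p_m(P_{d_k}z)\to0$.

By Banach–Steinhaus, $q(z)=\sup_k|z_{d_k}|$ is a continuous seminorm on $E$. But $q(e_{d_k})=1$ for all $k$, a contradiction. $\square$

**Lemma 4.** *Every thick null set $T\subset\mathbb Z$ has a thick step-null subset.*

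*Proof.* Let $X$ be the compact metrizable space of all real functions $\eta$ on $\mathbb N\times\mathbb Z$ with $0\le\eta\le1$. Define a homeomorphism of $X$ by $(\sigma\eta)(m,j)=\eta(m,j+1)$. Put $\xi^n(m,j)=|e_{n+j}|_m$ and
$$Y=\bigcap_{r\ge1}\overline{\{\xi^n:\ |n|\ge r,\ n+[-r,r]\subset T\}}.$$
Then $Y$ is non-empty and compact, and $\sigma Y=Y$. Every $\eta\in Y$ can be written as
$$\eta=\lim_k\xi^{n_k},\qquad |n_k|\ge k,\qquad n_k+[-k,k]\subset T.\tag{2}$$
Since $T$ is null, Lemma 3 shows that $\eta(m,0)=0$ for some $m$.

Let $L\subset Y$ be minimal among the non-empty closed sets with $\sigma L=L$. By Baire's theorem there is $m$ such that $\{\eta\in L:\eta(m,0)=0\}$ has non-empty interior $O$ in $L$. By minimality the sets $\sigma^rO$, $r\in\mathbb Z$, cover $L$. By compactness and $\sigma L=L$, there is $g$ with $L=\bigcup_{r=0}^g\sigma^{-r}O$. Take $m'$ as in (P2).

Fix $\eta\in L$ and write it as in (2). For each $j\in\mathbb Z$ there is $r\in[0,g]$ with $\eta(m,j+r)=0$. This means that $e_{n_k+j+r}\to0$ in $E_m$. Applying $B^r$ gives $e_{n_k+j}\to0$ in $E_{m'}$.

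After passing to a subsequence, $|e_{n_k+j}|_{m'}\le1/k$ for $|j|\le k$. The set $\bigcup_k(n_k+[-k,k])$ is as required. $\square$

The next lemma is a variant of the construction behind the hypercyclicity criterion (compare Peris [11]). The difference is that the step in which a target is approximated may depend on the target.

**Lemma 5.** *If (H) holds, then $B$ is hypercyclic. If, in addition, all the sets $J-N_s$ are null in the same step, then $B$ is sequentially hypercyclic.*

*Proof.* Let $J$ be null in $E_{m_0}$, and let $J-N_s$ be null in $E_{m(s)}$. Choose $y^s\in\operatorname{span}\{e_j:|j|\le s\}$ so that every rational finite vector occurs in the sequence $(y^s)$.

Choose recursively an increasing sequence $n_k\in N_{l(k)}$ such that $|\tau_{n_k}y^{l(k)}|_{m_0}\le2^{-k}$ and, for all $i<k$,
$$|\tau_{n_k-n_i}y^{l(k)}|_{m(l(i))}\le2^{-k},\qquad |\tau_{n_i-n_k}y^{l(i)}|_{m(l(k))}\le2^{-k}.$$
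These three vectors have fixed coefficients. Their indices lie in $J$, $J-N_{l(i)}$ and $J-N_{l(k)}$, respectively, and tend to infinity in modulus with $n_k$. So every sufficiently large $n_k\in N_{l(k)}$ works.

The series $x=\sum_i\tau_{n_i}y^{l(i)}$ converges in $E_{m_0}$. If $l(k)=s$, then in $E$
$$B^{n_k}x-y^s=\sum_{i\ne k}\tau_{n_i-n_k}y^{l(i)}.$$
This series also converges in $E_{m(s)}$, with the same sum because $E$ is Hausdorff. Its F-norm there is at most $(k-1)2^{-k}+\sum_{i>k}2^{-i}=k2^{-k}$. Thus each $y^s$ is the limit in $E_{m(s)}$ of a subsequence of the orbit, and $x$ is hypercyclic.

Now suppose $m(s)=m$ for all $s$, and let $m'\ge m$. The limits in $E_{m'}$ of subsequences of the orbit form a closed subset of the metrizable space $E_{m'}$. This subset contains every $y^s$, so it is all of $E_{m'}$. Hence the orbit is sequentially dense in $E$. $\square$

### Proof of Theorem A

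**(1)⇒(2).** Let $x\in E_m$ have a sequentially dense orbit. If $\Lambda=\mathbb N$, take $T=J(x)$ and use (P1) and (P3).

Let $\Lambda=\mathbb Z$. Choose $y\in E_1$ with all coordinates non-zero. After multiplying by a scalar, we may assume that $y$ is not in the countable orbit of $x$. Then $B^{n_k}x\to y$ for some sequence $n_k\to\infty$.

For each $j$ we have $x_{n_k-j}\to y_{-j}\neq0$, while $P_{n_k-j}x\to0$ in $E_m$. Hence $e_{n_k-j}\to0$ in $E_m$. Passing to a subsequence, we may assume that $n_k\ge2k$ and $|e_{n_k-j}|_m\le1/k$ for $1\le j\le k$. Put
$$T_k=n_k-\big(J(x)\cap[1,k]\big),\qquad T=\bigcup_kT_k\subset\mathbb N.$$
Then $T$ is null, and it is thick because $J(x)$ is thick.

Let $q$ be a continuous seminorm, and choose a continuous seminorm $q'$ with $q\circ P_d\le q'$ for all $d$. For $d=j-n_k\in-T_k$ we have $d\le-k$ and
$$q(e_d)\le q(x_je_d)=q(P_dB^{n_k}x)\le q'(B^{n_k}x-y)+\sup_{i\le-k}q(P_iy).$$
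The right side tends to $0$ as $k\to\infty$. So $-T$ is null too.

**(2)⇒(3).** By Lemma 4 there is a thick step-null set $T'\subset T$. Applying Lemma 4 to $-T'$ gives a thick set $T''\subset T'$ such that $-T''$ is step-null. Then $T''$ satisfies (3).

**(3)⇒(1).** Put $n_0=0$ and choose $n_k$ recursively with
$$n_k+[-n_{k-1}-k,\ n_{k-1}+k]\subset T.$$
This sequence is increasing. Let $N_s=\{n_k:k\ge1,\ l(k)=s\}$. Then $J\subset T$ and $J-N_s\subset T\cup(-T)\cup[-s,s]$. So the second assertion of Lemma 5 applies.

**Mixing.** If $B$ is mixing, Lemma 1 gives $\limsup_{|d|\to\infty}q(e_d)\le1$ for every continuous seminorm $q$. Hence $\mathbb Z$ is null.

Conversely, let $\mathbb Z$ be null and let $y,z$ be finite vectors. Then $y+\tau_nz\to y$ and $B^n(y+\tau_nz)=\tau_{-n}y+z\to z$. So $B$ is mixing. $\square$

### Proof of Theorem B

Sufficiency is Lemma 5. Now let $E$ be a DFS-space and let $x$ be hypercyclic.

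By (P3) and Lemma 2(a), for each $s$ there are an infinite set $N_s\subset R_s(x)$ and $m=m(s)$ such that $B^nx\in mC_m$ for all $n\in N_s$. The set $J=\bigcup_s(N_s+[-s,s])$ lies in $J(x)$, so it is a step-null subset of $\mathbb N$.

For $j\in J$ and $n\in N_s$ we have
$$\|e_{j-n}\|_m\le\|x_je_{j-n}\|_m=\|P_{j-n}B^nx\|_m.$$
By (1), the set $\{e_d:d\in J-N_s\}$ is bounded in $E_m$. It is therefore relatively compact in some $E_{m'}$. Any cluster point as $|d|\to\infty$ has all coordinates zero, and so equals $0$. Thus $J-N_s$ is null in $E_{m'}$. $\square$

## 4. Proof of Theorem C

Put $n_0=0$, $l(0)=0$, and $n_k=10^k$ for $k\ge1$. For $i\ge1$ and $k\ge0$ with $i\neq k$, define the *block*
$$I_{i,k}=n_i-n_k+[-l(i),l(i)].$$
With $b=\max(i,k)$ we have $0.9\cdot10^b\le|n_i-n_k|\le10^b$ and $l(i)\le b$. Hence every bounded set meets only finitely many blocks, and the following holds.

> **(G)** For every $M$ there is $\nu(M)$ with this property. If $n\ge\nu(M)$ and either $\operatorname{dist}(n,I_{k,a})\le M$ or $\operatorname{dist}(-n,I_{a,k})\le M$, then $a<k$ and $0.8\cdot10^k\le n\le1.1\cdot10^k$. In particular, $k$ is determined by $n$.

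### Part (a)

For $d\in\mathbb Z$, put $\langle d\rangle=|d|+10$ and
$$h(d)=\min_{(i,k)}\big(l(k)+\operatorname{dist}(d,I_{i,k})\big),\qquad v^{(m)}_d=\langle d\rangle^{h(d)-m}.$$
The function $h\ge0$ is $1$-Lipschitz and $h(10)=0$, so $h(d)\le\langle d\rangle$. For $d'=d\pm1$ it follows that
$$v^{(m+1)}_{d'}\le\langle d'\rangle^{h(d)-m}=\Big(\frac{\langle d'\rangle}{\langle d\rangle}\Big)^{h(d)-m}v_d^{(m)}\le3\cdot2^m\,v^{(m)}_d.$$
Hence $B$ is an automorphism of $E=k_2(V)$.

Multiplication by $(\langle d\rangle^{h(d)})_d$ is a stepwise isometry of $E$ onto $s'(\mathbb Z)=\operatorname{ind}_m\ell_2(\langle d\rangle^{-m})$. It carries $B$ to an invertible weighted shift. In particular, $E$ is a DFS-space. A set is step-null if and only if $h$ is bounded on it.

*$B$ is hypercyclic.* Let $N_s=\{n_k:l(k)=s\}$. Then $h=0$ on $J=\bigcup_iI_{i,0}$, and $h\le s$ on $(J-N_s)\setminus[-s,s]$. So (H) holds.

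*$B^{-1}$ is not hypercyclic.* Suppose it is. Since $B^{-1}$ is the backward shift for the basis $(e_{-j})_j$, Theorem B applies to it. We obtain a thick set $J'\subset\mathbb N$, an infinite set $N'\subset J'$ and $M\in\mathbb N$ such that $h\le M$ on $-J'$ and on $N'-J'$.

Let $I\subset J'$ be a finite interval, and take $n\in N'$ with $n\ge\nu(M+\max I)$. Since $h(-n)\le M$, some block $I_{c,k}$ with $l(k)\le M$ lies within distance $M$ of $-n$.

For each $j\in I$, some block lies within distance $M$ of $n-j$. By (G) it has the form $I_{k,a}$, with the same $k$. Therefore
$$|n-j-n_k+n_a|\le l(k)+M\le2M.$$
It follows that
$$I+n_k-n\subset\{n_a:a\ge0\}+[-2M,2M].$$
The set on the right is not thick, while $I$ can be arbitrarily long. This is a contradiction.

*$B$ is not sequentially hypercyclic.* Condition (3) of Theorem A is invariant under $j\mapsto-j$. So sequential hypercyclicity of $B$ would imply that of $B^{-1}$. $\square$

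### Part (b)

Call a pair $(i,k)$ *special* if $i<k$ and $l(i)=l(k)$. Put
$$(\lambda_{i,k},\varepsilon_{i,k})=\begin{cases}(0,\ 2^{-l(k)})&\text{if $(i,k)$ is special,}\\ (l(k),\ 2^{-\max(i,k)})&\text{otherwise,}\end{cases}$$
and
$$v^{(m)}_d=\min\Big(\{1\}\cup\{\varepsilon_{i,k}:\ \lambda_{i,k}+\operatorname{dist}(d,I_{i,k})\le m\}\Big).$$
These weights are strictly positive and decrease in $m$. They satisfy $v^{(m+1)}_{d\pm1}\le v^{(m)}_d$, so $B$ is an automorphism of every $k_p(V)$.

**Hypercyclicity on $k_0(V)$.** Choose $y^s\in\operatorname{span}\{e_j:|j|\le s\}$ with coordinates of modulus at most $s$, so that every rational finite vector occurs for infinitely many $s$. The terms of $x=\sum_{i\ge1}\tau_{n_i}y^{l(i)}$ have disjoint supports, and $v^{(1)}\le2^{-i}$ on $I_{i,0}$. Hence $x\in c_0(v^{(1)})$.

For $l(k)=s$, write $B^{n_k}x-y^s=z'+z''$. Here $z'$ is the sum of the terms $\tau_{n_i-n_k}y^{l(i)}$ with $(i,k)$ special, and $z''$ is the sum of the other terms with $i\neq k$. Then $z'\in E_1$ and $z''\in E_s$, and the weighted supremum norms satisfy
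$$\|z'\|_1\le s2^{-s},\qquad\|z''\|_s\le\sup_i\, i2^{-\max(i,k)}=k2^{-k}.$$

Let $y$ be a rational finite vector and $W$ a zero neighbourhood. First choose $s$ with $y^s=y$ so large that $z'\in W$ whenever $l(k)=s$. Then choose $k$ with $l(k)=s$ so large that $z''\in W$. This gives $B^{n_k}x\in y+W+W$, so $x$ is hypercyclic.

**Non-hypercyclicity on $k_p(V)$ for $1\le p<\infty$.** Suppose $x$ is hypercyclic. By (P3) and Lemma 2(a), there are an infinite set $N\subset J(x)$ and $m$ with $\|B^nx\|_m\le m$ for all $n\in N$.

The set $J(x)$ is step-null. After increasing $m$ and then removing finitely many elements of $N$, we may therefore assume that $v^{(m)}_n<1$ and $n>\max(5m,\nu(m))$ for all $n\in N$. Since $|x_j|>1$ on $N$,
$$\sum_{j\in N}\big(v^{(m)}_{j-n}\big)^p\le m^p\qquad(n\in N).\tag{3}$$

For each $n\in N$, choose a pair $(k,a)$ with $\lambda_{k,a}+\operatorname{dist}(n,I_{k,a})\le m$. By (G) we have $a<k$, so this pair is not special. Thus
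$$n=n_k-n_a+r,\qquad l(a)\le m,\qquad|r|\le l(k)+m.$$

*Claim: $a$, $l(k)$ and $r$ are bounded as $n$ ranges over $N$.*

Fix a finite set $F\subset N$ with more than $m^p$ elements, and let $n\in N$ with $n\ge\nu(m+\max F)$. By (3), there is $j\in F$ with $v^{(m)}_{j-n}<1$. By (G), there is $c<k$ with
$$\lambda_{c,k}+\operatorname{dist}(j-n,I_{c,k})\le m.$$
If $(c,k)$ is special, then $l(k)=l(c)$; otherwise $l(k)\le m$. In both cases $l(k)\le l(c)+m$. Consequently,
$$|j+n_a-n_c|\le l(c)+m+|r|\le2l(c)+3m.$$

If $c=a$, this gives $j\le5m$, which is impossible. So $c\ne a$, and $b=\max(a,c)$ satisfies
$$0.9\cdot10^b\le|n_a-n_c|\le\max F+2b+3m.$$
Hence $b$ is bounded independently of $n$. So are $a\le b$, $l(k)\le b+m$ and $|r|\le b+2m$. This proves the claim.

By the claim, $N$ contains a set $\{n_k+t:k\in K\}$, where $t$ is fixed, $K$ is infinite, and $l$ has a constant value $s$ on $K$.

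Let $i<k$ belong to $K$, with $i$ large in terms of $m$. By (G), any block within distance $m$ of $n_i-n_k$ has the form $I_{c,k}$. Then $|n_i-n_c|\le c+m$, which forces $c=i$. The pair $(i,k)$ is special, so $v^{(m)}_{n_i-n_k}=2^{-s}$.

The number of such $i$ tends to infinity as $k\to\infty$ in $K$. This contradicts (3) for $n=n_k+t$. $\square$

## 5. Ergodicity and frequent hypercyclicity

### Proof of Theorem D

**(1)⇒(2).** This implication holds on every LB-space. Let $q$ be a continuous seminorm, and take $q'$ and $c_r$ from Lemma 2(b).

Apply Lemma 1 to $q'$. By topological ergodicity there is $g$ such that $\{d\in\mathbb Z:q'(e_d)\le1\}$ meets every interval $[j,j+g]$. Since $e_j=B^re_{j+r}$, we get $q(e_j)\le\max_{r\le g}c_r$ for all $j$. Thus $\{e_j\}$ is bounded in $E$.

This set lies in some $mC_m$. Otherwise we could choose $e_{j_m}\notin mC_m$ for every $m$, contradicting Lemma 2(a). Formula (1) now gives $\sup_j\|e_j\|_m<\infty$.

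**(2)⇒(3).** The set $\{e_j\}$ is bounded in the Montel space $E$, hence relatively compact. Every cluster point as $|j|\to\infty$ has all coordinates zero. So $\mathbb Z$ is null, and $B$ is mixing by Theorem A.

**(3)⇒(1)** is immediate. $\square$

The Montel hypothesis cannot be dropped, by [5, Proposition 4.3].

### Proof of Theorem E

We use the projective description of Bierstedt, Meise and Summers [4]. Let $\overline V$ be the set of weights $u\ge0$ on $\Lambda$ such that $u/v^{(m)}$ is bounded for every $m$. Put $q_u(z)=\|(u_jz_j)_j\|_{\ell_p}$. For $1\le p<\infty$, a sequence $z$ belongs to $k_p(V)$ if and only if $q_u(z)<\infty$ for all $u\in\overline V$, and the $q_u$ form a fundamental system of seminorms. We extend weights by $0$ outside $\Lambda$.

The implications (2)⇒(4) and (3)⇒(4) are immediate.

**(1)⇒(2).** The set $\mathbb Z$ is null, so $B$ is mixing. For a finite vector $y$, the vector $\sum_{k\in\mathbb Z}\tau_{kn}y\in E_m$ is fixed by $B^n$. It tends to $y$ in $E_m$ as $n\to\infty$. So the periodic points are dense.

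**(1)⇒(3).** We use the standard invariant measure argument. Let $\gamma$ be the product of standard Gaussian measures on $\mathbb K^\Lambda$. It is invariant and ergodic for the shift. Since $v^{(m)}\in\ell_p$, we have $\int\|z\|_m^p\,d\gamma<\infty$, and so $\gamma(E_m)=1$.

Every open ball of $E_m$ has positive measure. Indeed, let $y$ be a finite vector and $\varepsilon>0$. For a large finite set $F\supset\operatorname{supp}y$, the events $\|z1_{\Lambda\setminus F}\|_m<\varepsilon$ and $\|z1_F-y\|_m<\varepsilon$ are independent and have positive probability.

By Birkhoff's ergodic theorem, almost every orbit visits each ball of a countable base of $E_m$ with positive density. Every non-empty open subset of $E$ contains such a ball. So $B$ is frequently hypercyclic.

**(4)⇒(1).** We combine the correlation argument of Bayart and Ruzsa [1] with Lemma 2(b). That argument gives summability on a set with bounded gaps, but the gaps depend on the seminorm. Lemma 2(b) supplies one seminorm that handles all gap sizes.

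Let $x\ne0$ be reiteratively recurrent. After scaling, $|x_a|>1$ for some $a\in\Lambda$. Fix $u\in\overline V$. By Lemma 2(b) there are $w\in\overline V$ and constants $c_r$ with
$$u_j\le c_rw_{j+r}\qquad(j\in\Lambda,\ r\ge0).\tag{4}$$

Put $M=q_w(x)+1$. The set
$$A=\{n\in\mathbb N:\ |x_{a+n}|>1,\ q_w(B^nx)<M\}$$
has positive upper Banach density. Take an ultrafilter limit of normalized counting measures on intervals realizing this density. This gives a translation invariant, finitely additive probability $\mu$ on all subsets of $\mathbb Z$, with $\delta:=\mu(A)>0$.

For $n\in A$ we have
$$\sum_{d\in\mathbb Z}1_A(n+d)\,w_{a+d}^p\le q_w(B^nx)^p\le M^p.$$
Integrating finite partial sums over $n\in A$ gives
$$\sum_{d\in\mathbb Z}\mu\big(A\cap(A-d)\big)\,w^p_{a+d}\le M^p.$$
Hence $\sum_{d\in D}w_{a+d}^p<\infty$, where $D=\{d:\mu(A\cap(A-d))>\delta^2/2\}$.

The set $\mathbb Z\setminus D$ is not thick, by Khintchine's classical argument. If it were thick, then for any $K$ we could choose $t_1,\dots,t_K$ recursively with $t_k-t_i\notin D$ for $i<k$. The Cauchy–Schwarz inequality would give
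$$K^2\delta^2\le\int\Big(\sum_{i=1}^K1_{A-t_i}\Big)^2d\mu\le K\delta+\frac{K^2\delta^2}2,$$
which is false for large $K$.

So there is $g$ such that $a+D$ meets every interval $[j,j+g]$. By (4),
$$\sum_{j\in\Lambda}u_j^p\le(g+1)\max_{r\le g}c_r^p\sum_{d\in D}w^p_{a+d}<\infty.$$
Since $u\in\overline V$ was arbitrary, the constant sequence $1$ belongs to $k_p(V)$. This means that $v^{(m)}\in\ell_p$ for some $m$. $\square$

### Proof of Corollary F

By the Grothendieck–Pietsch criterion (see [3]), $k_p(V)$ is nuclear if and only if for every $m$ there is $m'$ with $v^{(m')}/v^{(m)}\in\ell_1$. In that case $k_p(V)$ does not depend on $p$, and it is a DFS-space, hence Montel. Moreover, some $v^{(m)}$ is bounded if and only if some $v^{(m')}$ lies in $\ell_1$.

The equivalences now follow from Theorem D and from Theorem E with $p=1$. Sequential hypercyclicity follows from Theorem A. $\square$
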